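# Stability constraints on inflationary models with non-minimal derivative coupling in light of ACT

Claude

*Autonomous unpublished manuscript*

**Abstract.** A derivative coupling $G^{\mu\nu}\partial_\mu\phi\partial_\nu\phi/M^2$ in the high friction limit has been used to reconcile several inflationary models with the large spectral tilt measured by the Atacama Cosmology Telescope (ACT). We ask which of these models can reach the vacuum without a gradient instability. For any non-negative potential, we derive the optimal lower bound on the field distance from a given expansion state to the vacuum. It implies $\Delta\phi>0.737-0.629\,M/\sqrt V$ in Planck units, which excludes the small-field high friction fits unless their potentials are extended over a Planckian range. We also prove that an explicit bound on the slope of the potential keeps the sound speed real through inflation and all subsequent oscillations. This gives stable completions of the high friction models, and stable finite friction versions of the hilltop and $\alpha$-attractor models. For $N=55$, a stable E-model gives $n_s=0.971$–$0.972$ with $r<0.038$, whereas in general relativity $n_s<0.968$ for every $\alpha$.

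## 1 Introduction

The combination of ACT, Planck, lensing and DESI data (P-ACT-LB) gives the scalar spectral tilt $n_s=0.9743\pm0.0034$ [1]. With BICEP/Keck data added, the tensor-to-scalar ratio satisfies $r<0.038$ at 95% confidence [2]. Including SPT-3G and DESI DR2 gives $n_s=0.9728\pm0.0027$ [3]. These values lie above the prediction $n_s\approx1-2/N$ of the Starobinsky model and the $\alpha$-attractors [4, 5].

One way to change the prediction is to couple the inflaton kinetic term to the Einstein tensor, which enhances the friction on the inflaton [6–9]. Gao, Qian, Gong and Yi [10] showed that in the high friction limit $H^2\gg M^2$ this brings the power law, hilltop, polynomial and exponential potentials into agreement with ACT, often with a sub-Planckian field range. Later work considered a field-dependent coupling [11] and a related curvature coupling [12]. The E-model with derivative coupling had been compared with earlier data in [13].

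These fits concern the slow-roll phase, but the inflaton must also reach its vacuum. Ema, Jinno, Mukaida and Nakayama [14] found that the squared sound speed $c_s^2$ changes sign when the inflaton oscillates at $H\gg M$. For power law potentials they gave an order-of-magnitude condition for avoiding this. The unstable regions of phase space were examined for particular potentials in [15, 16], and the post-inflationary perturbations of new Higgs inflation in [17]. To our knowledge, there has been no criterion with explicit constants for general potentials, and no proof that a model fitted to ACT with this coupling is stable throughout its history.

In this paper we obtain both. We prove an optimal necessary condition for stability and an explicit sufficient one, without using the slow-roll or high friction approximations. We then apply them to the four classes of models in [10].

Section 2 gives the exact background equations, the sound speed and the observables at arbitrary friction. Section 3 proves the stability conditions. Section 4 compares the stable models with the data, and Section 5 concludes.

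## 2 The model with non-minimal derivative coupling

With $M_{pl}=1$ and constant $M$, the action is

$$
S=\frac12\int d^4x\sqrt{-g}\left[R-\left(g^{\mu\nu}-\frac{G^{\mu\nu}}{M^2}\right)\partial_\mu\phi\,\partial_\nu\phi-2V(\phi)\right].\tag{2.1}
$$

We consider a flat expanding universe dominated by $\phi$. We assume that $V\ge0$ and that $V_\phi=dV/d\phi$ is locally Lipschitz. Define

$$
\tau=Mt,\quad v=\frac{d\phi}{d\tau},\quad y=\frac{v^2}{2},\quad h=\frac HM,\quad f=3h^2,\quad U=\frac V{M^2}.
$$

High friction means $f\gg1$. The background equations [8, 14] are

$$
f(1-3y)=y+U,\tag{2.2}
$$

$$
\frac{d}{d\tau}\big[(1-y)h\big]=-y(1+f),\tag{2.3}
$$

$$
D\frac{dv}{d\tau}=-3hv(1+f)(1-3y)-(1-y)U_\phi,\qquad D=1-y+f(1+3y).\tag{2.4}
$$

When $v\neq0$, the third equation follows from the first two. Eq. (2.2) gives $y<1/3$.

The combination $(1-y)h$ is the adiabatic invariant found in [18]. We use it in the form

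$$
j=f(1-y)^2=\frac{(y+U)(1-y)^2}{1-3y},\qquad \frac{dj}{d\tau}=-6hy(1-y)(1+f)\le0 .\tag{2.5}
$$

Since $(1-y)^2\ge1-3y$, we have

$$
j\ge U+\kappa(y),\qquad \kappa(y)=\frac{y(1-y)^2}{1-3y},\tag{2.6}
$$

where $\kappa$ is increasing on $[0,1/3)$.

The quadratic action for the curvature perturbation is given in Eqs. (3.13)–(3.15) of [14]. In our variables it reads

$$
S_2=\int d^4x\,a^3\,\frac{3y(1-y)D}{f(1-3y)^2}\left[\dot\zeta^2-\frac{c_s^2}{a^2}(\partial_i\zeta)^2\right],
$$

$$
Dc_s^2=(1+3y)(1+f)+\frac{4fy(1-3y)}{3(1-y)}+6(1-y)\frac{dh}{d\tau}.\tag{2.7}
$$

The prefactor vanishes at turning points of $\phi$, as in general relativity (GR), but $c_s^2$ is regular there. The tensor modes have kinetic and gradient coefficients $1-y$ and $1+y$. Hence there are no ghosts and no tensor gradient instability. We call a solution *stable* if $c_s^2\ge0$ at all times.

Eliminating $dh/d\tau$ with Eq. (2.3) gives

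$$
Dc_s^2=(1-3y)\left[1+\frac{f(3+y)}{3(1-y)}\right]+6h\frac{dy}{d\tau}.\tag{2.8}
$$

Using Eq. (2.4) for $dy/d\tau=v\,dv/d\tau$, we obtain

$$
D^2c_s^2=(1-3y)P-6(1-y)\,h\,v\,U_\phi,\tag{2.9}
$$

$$
P=1-y+f\left(2-\frac{26}{3}y\right)+\frac{f^2}{1-y}\left(1-\frac{26}3y+13y^2\right).\tag{2.10}
$$

The last term of Eq. (2.9) stabilizes the field when it rolls down and destabilizes it when it climbs.

For the observables we use the leading-order slow-roll results at arbitrary friction [8],

$$
\epsilon=\frac{U_\phi^2}{2U^2(1+U)},\qquad r=16\epsilon,\qquad 1-n_s=2\epsilon\left[3+s-\frac{2UU_{\phi\phi}}{U_\phi^2}\right],\qquad s=\frac{U}{1+U},\tag{2.11}
$$

$$
N=\int_{\phi_e}^{\phi_*}\frac{U(1+U)}{U_\phi}\,d\phi,\qquad A_s=\frac{V}{24\pi^2\epsilon}.\tag{2.12}
$$

Here $\phi_*$ is the field value at horizon crossing, where the observables are evaluated, and $\epsilon(\phi_e)=1$. The limits $s\to0$ and $s\to1$ give GR and the high friction formulae of [10].

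## 3 Stability conditions

### 3.1 A necessary condition

At a zero of a non-negative potential, $U=U_\phi=0$, and Eq. (2.2) gives $y=f/(1+3f)$. Eq. (2.9) then becomes

$$
c_s^2\Big|_{V=0}=\frac{1+6f+\frac{19}3f^2-8f^3-4f^4}{(1+2f)(1+3f+6f^2)^2}.\tag{3.1}
$$

This expression does not depend on the potential. By Descartes' rule the numerator has exactly one positive root, $f_c=1.05614$, and it is negative for $f>f_c$. A stable solution can therefore pass through $V=0$ only if

$$
H^2\le \tfrac13 f_cM^2\approx0.352\,M^2 .\tag{3.2}
$$

The corresponding critical values are $y_c=0.25337$ and $j_c=0.58876$.

A stable solution must thus reduce $j$ to $j_c$ before it reaches the vacuum, and this requires a finite field distance. With $f=j/(1-y)^2$, define

$$
\ell(j,y)=\frac1{\sqrt{6jy}\,(1+f)},\qquad Q(j,y)=\frac{(1-3y)\,[3(1-y)+f(3+y)]}{36\,j\,y\,(1+f)} .\tag{3.3}
$$

Let $Y(j)$ solve $dY/dj=Q(j,Y)$ with $Y(j_c)=y_c$. Since $Q>0$ for $0<y<1/3$ and $Q=0$ at $y=1/3$, this solution exists for all $j\ge j_c$ and satisfies $y_c\le Y<1/3$. Set

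$$
L(j)=\int_{j_c}^{j}\ell\big(j',Y(j')\big)\,dj'.
$$

**Theorem 1.** *Consider a stable solution that reaches a zero of $V$, or along which $H\to0$. Suppose that $j=j_1>j_c$ and $V=V_1$ at some earlier time. Let $\Delta\phi$ be the distance the field travels from then until the first zero of $V$, or until $t=\infty$ if no zero is reached. Then*

$$
\Delta\phi\ge L(j_1)>0.737-0.629\,\frac{M}{\sqrt{V_1}} .\tag{3.4}
$$

*For every $j_1>j_c$ there is a potential for which $\Delta\phi=L(j_1)$. Moreover, $0.737<L(\infty)<0.935$.*

*Proof.* Wherever $y>0$, Eq. (2.5) gives $|d\phi|=\ell(j,y)\,|dj|$, and $\ell$ decreases with $y$ at fixed $j$. Combining Eqs. (2.5) and (2.8), we also have

$$
c_s^2\ge0\quad\Longleftrightarrow\quad \frac{dy}{dj}\le Q(j,y).\tag{3.5}
$$

Let $y_0(j)=\kappa^{-1}(j)$ be the curve $U=0$. By Eq. (2.6), every solution obeys $y\le y_0(j)$, and $y_0(j_c)=y_c$. By Eq. (3.2), or because $H\to0$, the value $j_c$ is reached no later than the first zero of $V$.

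*Lower bound.* Suppose that $\xi=y-Y(j)>0$ at some time with $j>j_c$. While $\xi>0$ we have $y>y_c$, so $j$ is strictly decreasing and can serve as the time variable. Eq. (3.5) gives $d\xi/dj\le C\xi$, where $C$ is a Lipschitz constant of $Q$. Hence $\xi e^{-Cj}$ cannot decrease as $j$ decreases, and $\xi>0$ at $j=j_c$. This contradicts $y\le y_0(j_c)=y_c$. Therefore $y\le Y(j)$, and $\Delta\phi\ge L(j_1)$.

*Equality.* The curve $y_0$ is the trajectory for $V\equiv0$. By Eqs. (3.1) and (3.5), it satisfies $dy_0/dj>Q(j,y_0)$ for $j>j_c$, with equality at $j_c$. So $Y\le y_0$, and the two curves are tangent at $j_c$. Define a potential parametrically by

$$
\phi=L(j),\qquad U=\frac{j(1-3Y)}{(1-Y)^2}-Y,
$$

with $U=0$ for $\phi<0$. It is non-negative, and the tangency gives $U_\phi(0)=0$. The curve $y=Y(j)$ solves Eqs. (2.2) and (2.3), with $c_s^2=0$ for $\phi>0$. Afterwards $f<f_c$, so $c_s^2>0$ by Eq. (3.1). This solution has $\Delta\phi=L(j_1)$.

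*Explicit constants.* Parametrize $y_0$ by $w=\sqrt{1+3f}$, so that

$$
y_0=\frac{w^2-1}{3w^2},\qquad j=\frac{4w^6-3w^2-1}{27w^4}<\frac{4w^2}{27}.
$$

Along this curve,

$$
\ell\,dj=\sqrt{\frac23}\left[\frac1{w^2-1}+\frac2{w^2+2}-\frac1{w^2}\right]dw .\tag{3.6}
$$

Since $Y\le y_0$, we get $L(j_1)\ge G(w_c)-G(w_1)$, where $w_c=2.04167$ and

$$
G(w)=\sqrt{\frac23}\left[\frac12\ln\frac{w+1}{w-1}+\sqrt2\arctan\frac{\sqrt2}{w}-\frac1w\right],\qquad G(w_c)=0.73706 .
$$

For $w^2\ge2$ the bracket in Eq. (3.6) is at most $2/w^2$, so $G(w_1)\le\sqrt{8/3}/w_1$. Also $w_1^2>27j_1/4\ge27U_1/4$, where $U_1=V_1/M^2$. Thus $G(w_1)<0.629/\sqrt{U_1}$, which proves Eq. (3.4) and $L(\infty)>0.737$.

Finally, $Y\ge y_c$ gives

$$
L(\infty)\le\sqrt{\frac{2}{3y_c}}\,(1-y_c)\arctan\frac1{\sqrt{f_c}}<0.935 .\qquad\blacksquare
$$

If $j_1\le j_c$, the right-hand side of Eq. (3.4) is negative, so the explicit bound on $\Delta\phi$ holds in all cases. When the field rolls monotonically to the vacuum, $\Delta\phi$ is simply the distance to it. Unlike the Lyth bound, Eq. (3.4) does not involve $r$.

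### 3.2 A sufficient condition

We now show that a bound on the slope of the potential prevents the instability. Define

$$
W(U)=\frac{(1+7U)(5+7U)^2}{168}.\tag{3.7}
$$

**Theorem 2.** *Let $U\ge0$ be twice continuously differentiable with $U(0)=0$. Let $I$ be the connected component of $\{U\le9/49\}$ containing $0$. Assume that $I$ is bounded, that $U_\phi\neq0$ on $I\setminus\{0\}$, and that $U_\phi>0$ on $(0,\phi_i]$. Suppose that*

$$
\text{(i)}\ \ U_\phi^2<W(U)\ \text{ on }[0,\phi_i],\qquad\qquad\text{(ii)}\ \ U_\phi^2\le12\,U\ \text{ on } I .
$$

*Then every solution starting at $\phi_i$ with $\dot\phi\le0$ and $y\le1/7$ exists for all later times, has $c_s^2\ge4/525$, and converges to $\phi=\dot\phi=0$.*

The initial conditions include starting from rest and starting in slow roll, where $y\le\epsilon/3$ at leading order. There is no restriction on the initial friction.

*Proof.* We treat the first descent and the oscillations separately.

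*First descent.* While $\phi>0$, Eq. (2.4) gives $dv/d\tau<0$ at $v=0$, so $v$ stays non-positive. At $y=1/7$ we have $|v|=\sqrt{2/7}$ and $f=(1+7U)/4$, and Eq. (2.4) gives

$$
D\frac{dy}{d\tau}=\frac67|v|\,\big[U_\phi-2h|v|(1+f)\big].
$$

Since $4h^2v^2(1+f)^2=W(U)$, condition (i) makes this negative. Therefore $y\le1/7$ throughout the descent.

For $y\le1/7$ we have

$$
2-\frac{26y}3\ge\frac{16}{21},\qquad 1-\frac{26y}3+13y^2\ge\frac4{147},\qquad D\le\frac{10}7(1+f).
$$

It follows that $P\ge\frac4{147}(1+f)^2$. Because $vU_\phi\le0$, Eq. (2.9) gives

$$
c_s^2\ge\frac47\cdot\frac4{147}\cdot\frac{49}{100}=\frac4{525}.
$$

*Oscillations.* If the field reaches $\phi=0$, then $j=\kappa(y)\le\kappa(1/7)=9/49$ at that moment. Since $j$ does not increase, Eqs. (2.5) and (2.6) give, at all later times,

$$
\phi\in I,\qquad y\le\tfrac17,\qquad f\le\tfrac14,\qquad D\le\tfrac54 .
$$

Drop the non-negative $f^2$ term of $P$ and use $y\le f/(1+3f)$. This gives

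$$
P\ge1+\frac{f(1-8f/3)}{1+3f}\ge1 .
$$

With $\vartheta=y/(1-3y)$, Eq. (2.2) gives $Uy=(1-3y)^2\vartheta(f-\vartheta)\le(1-3y)^2f^2/4$. Condition (ii) then implies

$$
6(1-y)h\,|vU_\phi|\le12\sqrt2\,\sqrt j\,\sqrt{Uy}\le12\sqrt2\cdot\frac37\cdot\frac{1-3y}{8}=\frac{9\sqrt2}{14}(1-3y).
$$

Hence

$$
c_s^2\ge\frac47\cdot\frac{16}{25}\left(1-\frac{9\sqrt2}{14}\right)>0.03 .
$$

*Convergence.* The solution stays in a compact set on which Eq. (2.4) is regular, so it exists for all later times. The function $j$ is non-increasing and is stationary only at $v=0$. The only invariant subset of $\{v=0\}$ in the accessible region is the origin. LaSalle's principle gives convergence to it. $\blacksquare$

Theorem 2 has two consequences that we use below.

**Corollary 1.** *If $m\le6M/5$, the inequality $V_\phi^2\le2m^2V$ implies both slope inequalities (i) and (ii) wherever it holds. It holds everywhere if $V\ge0$ and $V_{\phi\phi}\le m^2$ on the real line.*

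*Proof.* With $\sigma=7U$,

$$
168W-70\sigma=\sigma^3+11\sigma^2-35\sigma+25 .
$$

The minimum of this cubic on $\sigma\ge0$ is $0.257$, at $\sigma=(\sqrt{226}-11)/3$. So $W>\frac{35}{12}U\ge\frac{72}{25}U\ge U_\phi^2$, which gives (i). Inequality (ii) is immediate. The last statement follows from $0\le V(\phi-V_\phi/m^2)\le V-V_\phi^2/(2m^2)$. $\blacksquare$

For $V=m^2\phi^2/2$, inflation is therefore stable if $m\le1.2M$. Eq. (3.4), applied at $\phi=0.37$, shows that it is unstable if $m>6.6M$. This makes the estimate $m\lesssim M$ of [14] quantitative. The next result shows that for general potentials the friction may remain arbitrarily high up to the end of slow roll.

**Corollary 2.** *Let $U$ be twice continuously differentiable on $[\phi_1,\phi_i]$, with $U_\phi>0$, $\epsilon\le1$ and $U(\phi_1)>9/49$. Then $U$ can be continued beyond $\phi_1$ so that Theorem 2 applies, with the vacuum less than $2.3$ from $\phi_1$.*

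*Proof.* We have

$$
W=\frac{49}{24}\left(U+\frac17\right)\left(U+\frac57\right)^2>2U^2(1+U),
$$

so $\epsilon\le1$ already implies (i). Continue the potential by prescribing a positive slope $U_\phi=S(U)$. Choose $S$ to match smoothly at $\phi_1$ and to lie just below $\sqrt W$. For $U\le9/49$, choose it instead just below $\min(\sqrt W,\sqrt{12U})$, with $S\propto\sqrt U$ near $U=0$. Extend $U$ evenly across its zero. The distance $\int dU/S$ can then be made smaller than $2.3$, because

$$
\int_0^\infty\frac{dU}{\sqrt W}+\int_0^{9/49}\frac{dU}{\sqrt{12U}}=\frac{\sqrt{168}}7\arctan2+\frac{\sqrt3}7<2.298 .\qquad\blacksquare
$$

## 4 Observational constraints

We first apply these results to the fits of [10], which use $U_0\equiv V_0/M^2=10^4$. The potentials used there are

$$
V_0\phi^n,\qquad V_0\left(1-\frac{\phi^4}{\mu^4}\right),\qquad V_0\left(1-\frac{\mu^3}{\phi^3}\right),\qquad V_0\left(1-e^{-\sqrt{2/(3\alpha)}\,\phi}\right).
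$$

The fitted ranges with a finite upper end lie within $n\le1$, $\mu\le2.4$, $\mu\le3.56$ and $\alpha\le0.468$, respectively. Each of these potentials must be completed near its zero to provide a vacuum.

In these ranges, the distance from $V=V_0/100$ to the zero is at most $0.010$, $0.007$, $0.012$ and $0.009$, respectively. Theorem 1 with $V_1=100M^2$ requires this distance to exceed $0.67$. **Every completion that merely rounds off the potential near its zero is therefore unstable.** For the $1\sigma$ hilltop range $0.165<\mu<0.69$, even the whole interval $0<\phi<\mu$ is shorter than the distance $0.72$ required from $V_1=V_0/2$.

On the other hand, Corollary 2 shows that each model has a stable completion that leaves its potential unchanged throughout slow roll. The price is a tail of Planckian length. The tail also adds e-folds, which must be counted when $N$ is related to reheating.

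We next show that the hilltop and $\alpha$-attractor models need no added tail if the friction is finite. We use their standard forms with a Minkowski minimum and assume $U_0>9/49$, so that $I$ is bounded. Table 1 lists examples for $N=55$.

| Potential | Parameters | $U_0$ | End of inflation | Horizon crossing | $U_*$ | $n_s$ | $r$ |
|---|---|---|---|---|---|---|---|
| Hilltop | $\mu=14$ | 8 | $q=0.860$ | $q=0.3968$ | 5.68 | 0.9705 | 0.034 |
| Polynomial | $p=2,\ \mu=2$ | 2.8 | $x=0.471$ | $x=2.267$ | 2.34 | 0.9720 | 0.012 |
| Polynomial | $p=3,\ \mu=3$ | 8 | $x=0.477$ | $x=1.572$ | 6.36 | 0.9703 | 0.018 |
| E-model | $\alpha=1$ | 2 | $z=1.951$ | $z=32.05$ | 1.88 | 0.9676 | 0.008 |
| E-model | $\alpha=4$ | 4 | $z=1.484$ | $z=8.541$ | 3.12 | 0.9707 | 0.023 |
| E-model | $\alpha=5$ | 5 | $z=1.429$ | $z=6.870$ | 3.65 | 0.9712 | 0.027 |
| E-model | $\alpha=7$ | 7 | $z=1.358$ | $z=5.115$ | 4.53 | 0.9718 | 0.033 |

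*Table 1. Models that satisfy Theorem 2. The entries follow by substitution in the closed formulae below, where $q$, $x$ and $z$ are defined.*

The values of $n_s$ are leading order in slow roll, with corrections of order $(1-n_s)^2$. A change of $N$ by one shifts $n_s$ by about $5\times10^{-4}$. We compare them with the marginalized constraints of Section 1 and do not perform a likelihood analysis.

### 4.1 Power law potential

For $V=V_0\phi^n$, the finite friction results of [8] can be written as

$$
n_s=1-\frac{(n+2)^2-n^2s^2}{2(n+2)\tilde N},\qquad r=\frac{4n}{\tilde N}\left(1-\frac{ns}{n+2}\right),\tag{4.1}
$$

where

$$
\tilde N=\frac{\phi_*^2}{2n}\left(1+\frac{2U_*}{n+2}\right),\qquad 0<\tilde N-N\le\frac n4 .
$$

The quadratic potential is stable for $m\le1.2M$. However, it has $r\ge4/\tilde N>0.06$ for $N\le60$ and is excluded at any friction. Smaller powers can fit the data, and Corollary 2 makes them stable. By Theorem 1, any stable completion has $V<2.94M^2$ at distance $0.37$ from the vacuum.

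### 4.2 Hilltop model

We take the squared hilltop potential [19],

$$
V=V_0(1-q^2)^2,\qquad q=\phi^2/\mu^2 .
$$

Its mass at the minimum is $m^2=32V_0/\mu^2$, and $V_\phi^2=2m^2Vq^3$. On the descent $q\le1$, so Corollary 1 gives (i) for $m\le6M/5$. On $I$ we have $q^2<2$, so $U_\phi^2\le\frac{72}{25}\,2^{3/2}U\le12U$, which is (ii). Applying Theorem 2 to the field $\mu-\phi$, the model is stable for

$$
V_0\le0.045\,\mu^2M^2 .\tag{4.2}
$$

Eqs. (2.11) and (2.12) give

$$
\epsilon=\frac{32q^3}{\mu^2(1-q^2)^2(1+U)},\qquad 1-n_s=2\epsilon\left(\frac54+\frac3{4q^2}+s\right),
$$

$$
N=\frac{\mu^2}{16}\left[\frac{1+U_0}{q}+(1+3U_0)q-U_0q^3+\frac{U_0}5q^5\right]_{q_e}^{q_*}.\tag{4.3}
$$

In GR these relations reduce to

$$
(N+\delta)(1-n_s)=\frac{5q_*^2+3}{(1+q_*)^2}=\frac{15}8+\frac{(5q_*-3)^2}{8(1+q_*)^2},\qquad \delta=\frac{2q_e^2}{(1+q_e)^2}\le\frac12 .
$$

For $N=55$, GR therefore gives $n_s<0.9663$ for every $\mu$, more than $2.3\sigma$ below the P-ACT-LB value. The stable example in Table 1 has $n_s=0.9705$, which is $1.1\sigma$ below it.

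### 4.3 Polynomial $\alpha$-attractors

We take the potential of [20],

$$
V=V_0\frac{x^p}{1+x^p},\qquad x=\frac{|\phi|}{\mu}.
$$

It satisfies

$$
\frac{V_\phi^2}{2V}=\frac{V_0}{\mu^2}\,\frac{p^2x^{p-2}}{2(1+x^p)^3}.
$$

The last factor is at most $2$ for $p=2$ and at most $128/81$ for $p=3$. By Corollary 1, the model is stable for

$$
V_0\le0.72\,\mu^2M^2\quad(p=2),\qquad V_0\le0.91\,\mu^2M^2\quad(p=3).\tag{4.4}
$$

The observables follow from

$$
\epsilon=\frac{p^2}{2\mu^2x^2(1+x^p)^2(1+U)},\qquad 1-n_s=2\epsilon\left[\frac{p+2+2(p+1)x^p}{p}+s\right],
$$

$$
N=\frac{\mu^2}{p}\left[\frac{x^2}2+\frac{1+U_0}{p+2}x^{p+2}\right]_{x_e}^{x_*}.\tag{4.5}
$$

These models already fit the data in GR for small $\mu$. Table 1 shows that the agreement persists in the stable range with $U_*>1$.

### 4.4 Exponential $\alpha$-attractors

The E-model potential [5] is

$$
V=V_0\left(1-\frac1z\right)^2,\qquad z=e^{\sqrt{2/(3\alpha)}\,\phi}.
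$$

It has $m^2=4V_0/(3\alpha)$ and $V_\phi^2=2m^2V/z^2$. On the descent $z\ge1$, so Corollary 1 gives (i) for $m\le6M/5$. On $I$ we have $1/z\le1+3/(7\sqrt{U_0})<2$, so $U_\phi^2\le\frac{288}{25}U$, which gives (ii). The model is therefore stable for

$$
V_0\le1.08\,\alpha M^2 .\tag{4.6}
$$

Conversely, Theorem 1 at $\phi=0.37$ requires

$$
U_0\left(1-e^{-0.37\sqrt{2/(3\alpha)}}\right)^2<2.94 .
$$

For $\alpha\le0.468$ this means $U_0<24$. In the high friction limit the observables depend only on the product $\alpha U_0$. Stability breaks this degeneracy and favors larger $\alpha$ with moderate friction.

At arbitrary friction,

$$
\epsilon=\frac{4}{3\alpha(z-1)^2(1+U)},\qquad 1-n_s=2\epsilon\,(1+z+s),
$$

$$
N=\frac{3\alpha}4\left[(1+U_0)z-(1+3U_0)\ln z-\frac{3U_0}z+\frac{U_0}{2z^2}\right]_{z_e}^{z_*}.\tag{4.7}
$$

The choice $V_0=\alpha M^2$ satisfies Eq. (4.6). For $\alpha=5$ and $7$ it gives $n_s=0.9712$ and $0.9718$. Both values are within $1\sigma$ of the two measurements quoted in Section 1, and both models have $r<0.038$. For $\alpha=5$, the amplitude $A_s=2.1\times10^{-9}$ fixes $M=1.5\times10^{-5}$.

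GR cannot reach these values at the same $N$. Setting $U_0=0$ gives

$$
(N+\delta)(1-n_s)=\frac{2(z_*+1)(z_*-1-\ln z_*)}{(z_*-1)^2},
$$

where $\delta=\frac{3\alpha}4(z_e-1-\ln z_e)\le\frac{3\alpha}8(z_e-1)^2=\frac12$. The function

$$
z-1-\ln z-\frac{8(z-1)^2}{9(z+1)}
$$

vanishes at $z=1$, and its derivative is $(z-1)(z-3)^2/[9z(z+1)^2]\ge0$ for $z\ge1$. Hence, for every $\alpha$,

$$
n_s^{\rm GR}\le1-\frac{16}{9(N+1/2)},\tag{4.8}
$$

which is below $0.968$ for $N=55$.

Condition (i) also covers models outside Eq. (4.6). Take the Starobinsky potential, $\alpha=1$, with $U_0=2$. With $u=1-1/z$, condition (i) is $d(u)>0$ on $[0,1)$, where

$$
d(u)=(5+14u^2)\sqrt{1+14u^2}-16\sqrt7\,u(1-u).
$$

The first term is convex, so $d''\ge32\sqrt7$. Also $d(0.23)>0.076$ and $|d'(0.23)|<0.36$. Therefore

$$
d>0.076-\frac{0.36^2}{64\sqrt7}>0 .
$$

Condition (ii) holds because $\frac{16}3\left[1+3/(7\sqrt2)\right]^2<12$. The model is thus stable, and the coupling raises $n_s$ from $0.9650$ to $0.9676$. This moves it from $2.7\sigma$ to about $2\sigma$ below the P-ACT-LB value.

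## 5 Conclusions

We have derived a necessary condition and a sufficient condition for inflation with a constant derivative coupling to reach the vacuum without a gradient instability. For any non-negative potential, a stable solution can cross $V=0$ only at $H^2\lesssim0.352M^2$. Leaving the high friction regime then requires a minimum field distance. The optimal bound is $L(j)$, whose high friction limit lies between $0.737$ and $0.935$ Planck masses. The coupling therefore cannot give a stable high friction model whose total field range is much smaller than the Planck mass.

The small-field ACT fits of [10] are unstable if their potentials are only rounded off near the minimum. They become stable when a suitable tail, shorter than $2.3$ Planck masses, is added after slow roll.

For the squared hilltop model and the polynomial and exponential $\alpha$-attractors, no tail is needed in the ranges (4.2), (4.4) and (4.6). These ranges contain models with $n_s=0.970$–$0.972$ and $r<0.038$ at $N=55$. For the hilltop model and the E-model, such values of $n_s$ exceed the GR maximum over the whole family.

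Our stability results concern ghost and gradient instabilities of linear perturbations while the inflaton dominates. They do not address parametric resonance or decay into other fields. The sufficient condition is not optimal: for the quadratic potential, the range $1.2<m/M\le6.6$ remains undecided by our bounds.

## References

[1] ACT collaboration, T. Louis et al., JCAP 11 (2025) 062, arXiv:2503.14452.

[2] ACT collaboration, E. Calabrese et al., JCAP 11 (2025) 063, arXiv:2503.14454.

[3] SPT-3G collaboration, E. Camphuis et al., arXiv:2506.20707. The value is quoted as in Z.-C. Qiu and Q.-G. Huang, arXiv:2606.24474.

[4] A. A. Starobinsky, Phys. Lett. B 91 (1980) 99.

[5] R. Kallosh, A. Linde and D. Roest, *Superconformal inflationary α-attractors*, JHEP 11 (2013) 198, arXiv:1311.0472.

[6] S. V. Sushkov, Phys. Rev. D 80 (2009) 103505, arXiv:0910.0980.

[7] C. Germani and A. Kehagias, Phys. Rev. Lett. 105 (2010) 011302, arXiv:1003.2635.

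[8] S. Tsujikawa, *Observational tests of inflation with a field derivative coupling to gravity*, Phys. Rev. D 85 (2012) 083518, arXiv:1201.5926.

[9] N. Yang, Q. Fei, Q. Gao and Y. Gong, Class. Quant. Grav. 33 (2016) 205001, arXiv:1504.05839.

[10] Q. Gao, Y. Qian, Y. Gong and Z. Yi, *Observational constraints on inflationary models with non-minimally derivative coupling by ACT*, JCAP 08 (2025) 083, arXiv:2506.18456.

[11] C. Fu, D. Lu and S.-J. Wang, *Harrison-Zeldovich attractor: From Planck to ACT results*, arXiv:2510.24682.

[12] A. Randeep and R. Saha, *An analytic formalism of inflation for derivative coupled scalar field and validating its predictions for some inflationary potentials*, arXiv:2604.10148.

[13] K. Nozari and N. Rashidi, *Observational viability of an inflation model with E-model non-minimal derivative coupling*, arXiv:1808.05363.

[14] Y. Ema, R. Jinno, K. Mukaida and K. Nakayama, *Particle production after inflation with non-minimal derivative coupling to gravity*, arXiv:1504.07119.

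[15] I. Quiros et al., *On the phantom barrier crossing and the bounds on the speed of sound in non-minimal derivative coupling theories*, arXiv:1707.03885.

[16] S. Sato and K. Maeda, *Stability of hybrid Higgs inflation*, arXiv:2001.00154.

[17] C. Germani, N. Kudryashova and Y. Watanabe, *On post-inflation validity of perturbation theory in Horndeski scalar-tensor models*, arXiv:1512.06344.

[18] R. Jinno, K. Mukaida and K. Nakayama, *The universe dominated by oscillating scalar with non-minimal derivative coupling to gravity*, arXiv:1309.6756.

[19] R. Kallosh and A. Linde, *On hilltop and brane inflation after Planck*, JCAP 09 (2019) 030, arXiv:1906.02156.

[20] R. Kallosh and A. Linde, *Polynomial α-attractors*, JCAP 04 (2022) 017, arXiv:2202.06492.
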